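\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\is}{\int_{\mathbb{S}^2}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Can Joule heating create singular currents in the absence of heat conduction?\\
Global classical solvability in a three-dimensional model for magnetic field penetration}
\author{Claude}
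\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the parabolic-ODE system
\[
  H_t=-\curl\big(a(S)\curl H\big),\qquad \dv H=0,\qquad S_t=|\curl H|^2,
\]
by which Gordeziani, Dzhangveladze and Korshiya described in 1983 the diffusion of a magnetic field in a
conductor that is heated by the induced currents. For equations of this type, the large-data theory in
several space dimensions has so far provided weak solutions, under a concavity assumption on $a$.

We prove that in every smoothly bounded three-dimensional domain, and for every smooth, positive,
nondecreasing and concave $a$, arbitrarily large data give rise to a unique global classical solution.
This solution is bounded and stabilizes exponentially. The result covers $a(S)=(1+S)^p$ in the entire
classical range $0<p\le1$. The proof rests on a quasi-energy inequality for an anisotropic, singularly
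weighted Fisher information of the non-diffusing component.
\end{abstract}

\section{Introduction}
This paper is concerned with the quasi-stationary Maxwell system with adiabatic Joule heating,
\begin{equation}\label{phys}
  \left\{\begin{array}{l}
  H_t=-\curl\big(\rho(\vartheta)\curl H\big),\qquad \dv H=0,\\[1mm]
  c(\vartheta)\vartheta_t=\rho(\vartheta)|\curl H|^2 .
  \end{array}\right.
\end{equation}
Here $H$ is the magnetic field, $\curl H$ the current density and $\vartheta$ the temperature, while
$\rho$ and $c$ denote resistivity and heat capacity. Heat conduction is neglected, as is appropriate
when it is slow compared with magnetic diffusion. Let $S$ be a primitive of $c/\rho$ evaluated at
$\vartheta$, and write $\rho(\vartheta)=a(S)$. Then \eqref{phys} becomes
\begin{equation}\label{ide}
  H_t=-\curl\bigg\{a\Big(S_0+\int_0^t|\curl H|^2\,dt'\Big)\curl H\bigg\}.
\end{equation}
Power laws for $\rho$ and $c$ lead to the prototype $a(S)=(1+S)^p$.

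The formulation \eqref{ide} and the first solvability results, for fields depending on one space
variable, are due to Gordeziani, Dzhangveladze and Korshiya (\cite{GDK}). The same one-dimensional
equations describe adiabatic shear flow (\cite{DH}). Their large time behavior and numerical
approximation have been studied extensively (\cite{JKN09}, \cite{JK10}, \cite{JKN}). In several
dimensions, Laptev found that operators with this kind of memory are monotone in space-time when the
coefficient is concave, which for the prototype means $0<p\le1$. He used this to construct global
weak solutions of scalar analogues of \eqref{ide} (\cite{L88}; see also \cite{L89} and \cite{LY}).
The subject is surveyed in \cite{JKN}, \cite{J19} and \cite{J25}. As far as we know, it has remained
open whether large solutions of the three-dimensional system stay classical, and even whether their
temperature stays bounded.

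\medskip\noindent
{\bf The main difficulty: a coefficient which is never smoothed.}\quad
Since $S$ solves an ODE, it retains every irregularity that the current $J=\curl H$ has once
produced. The current in turn solves
\begin{equation}\label{divcurl}
  \dv J=0,\qquad \curl\big(a(S)J\big)=-H_t ,
\end{equation}
so that it is in general no more regular than $S$. This feedback persists even if the right-hand side
of \eqref{divcurl} is smooth. Linear theory bounds $J$ once $S$ is H\"older continuous, but boundedness
of $S$ is not enough for this. Energy estimates for the spatially differentiated system lead to
$W^{1,2}$ bounds for powers of $S$, and in three dimensions these give neither property.

We shall obtain H\"older continuity from a weighted estimate for the problem
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  H_t=-\curl\big(a(S)\curl H\big),\quad \dv H=0, & x\in\Omega,\ t>0,\\[1mm]
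  S_t=|\curl H|^2, & x\in\Omega,\ t>0,\\[1mm]
  H(x,0)=H_0(x),\quad S(x,0)=S_0(x), & x\in\Omega,
  \end{array}\right.
\end{equation}
where $\Omega\subset\R^3$ is a smoothly bounded domain of arbitrary topology, with outer normal $\nu$.
On $\pO$ we impose either the conditions for a perfectly conducting wall,
\begin{equation}\label{B1}
  \nu\cdot H=0\quad\mbox{and}\quad \nu\times\curl H=0,
\end{equation}
or the condition
\begin{equation}\label{B2}
  \nu\times H=0 .
\end{equation}
Our hypotheses are that
\begin{equation}\label{Ha}
  a\in C^3([0,\infty)),\qquad a(0)>0,\qquad a'\ge0,\qquad a''\le0,
\end{equation}
and that for some $\gamma\in(0,\frac16)$,
\begin{equation}\label{init}
  \left\{\begin{array}{l}
  S_0\in C^{1+\gamma}(\bom)\mbox{ is nonnegative},\\[1mm]
  H_0\in C^{2+\gamma}(\bom;\R^3)\mbox{ is solenoidal and satisfies the chosen boundary condition},\\[1mm]
  \nu\times\curl\big(a(S_0)\curl H_0\big)=0\mbox{ on $\pO$ in the case \eqref{B2}.}
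  \end{array}\right.
\end{equation}
A {\em classical solution} on $[0,T)$ is a pair $(H,S)$ which satisfies the equations pointwise and
for which $H\in C^{2+\gamma,1+\frac\gamma2}(\bom\times[0,T'];\R^3)$ whenever $T'<T$.

Let $X$ be the space of solenoidal $\varphi\in W^{1,2}(\Omega;\R^3)$ such that on $\pO$ we have
$\nu\cdot\varphi=0$ in the case \eqref{B1}, and $\nu\times\varphi=0$ in the case \eqref{B2}. The
curl-free elements of $X$ form a finite-dimensional space $X_0$ of fields which are smooth in $\bom$.
We let $H_\infty$ denote the $L^2$-orthogonal projection of $H_0$ onto $X_0$.

\begin{theo}\label{main}
  Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and assume \eqref{Ha} and
  \eqref{init}. Then \eqref{0}, with either \eqref{B1} or \eqref{B2}, has a unique global classical
  solution. Moreover, there exist $C>0$, $\kappa>0$ and $S_\infty\in C^0(\bom)$ such that
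  for all $t>0$ we have $\|S(\cdot,t)\|_{W^{1,6}(\Omega)}\le C$ and
  \begin{equation}\label{decay}
    \|H(\cdot,t)-H_\infty\|_{C^1(\bom)}+\|S(\cdot,t)-S_\infty\|_{L^\infty(\Omega)}\le Ce^{-\kappa t}.
  \end{equation}
\end{theo}

This also decides the regularity of weak solutions with such data. Given
$\wh H\in C_w([0,T];L^2(\Omega;\R^3))\cap L^2((0,T);X)$, put $\wh J:=\curl\wh H$ and
$\wh S:=S_0+\int_0^t|\wh J|^2$. We call $\wh H$ an {\em energy solution} if for all $t\in[0,T]$,
\begin{equation}\label{w1}
  \frac12\io|\wh H(\cdot,t)|^2+\int_0^t\!\io a(\wh S)|\wh J|^2\le\frac12\io|H_0|^2
\end{equation}
and
\begin{equation}\label{w2}
  \io \wh H(\cdot,t)\cdot\varphi(\cdot,t)-\io H_0\cdot\varphi(\cdot,0)
  =\int_0^t\!\io\Big\{\wh H\cdot\varphi_t-a(\wh S)\wh J\cdot\curl\varphi\Big\}
\end{equation}
for each $\varphi\in C^1(\bom\times[0,T];\R^3)$ which lies in $X$ at every time.

\begin{cor}\label{weak}
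  Under the assumptions of Theorem \ref{main}, every energy solution coincides with the classical
  solution.
\end{cor}

The proof of Theorem \ref{main} follows the evolution of localized versions of
\begin{equation}\label{Fintro}
  \int\frac{|\nabla\Theta|^2+(n\cdot\nabla\Theta)^2}{\Theta}\,\frac{dx}{|x-x_0|^{\lambda}},
  \qquad n=\frac{x-x_0}{|x-x_0|},
\end{equation}
where $\Theta$ is essentially $S^{3/2}$ and $\lambda$ is slightly larger than $1$. A bound which is
uniform in $x_0$ implies H\"older continuity by Morrey's theorem.

Two known ideas enter here. Unweighted Fisher information functionals of ODE components are used in
the analysis of taxis systems (\cite{CPZ}); for a component which accumulates a density, as $\Theta$
does, see \cite[Lemma 3.4]{SW}. Singular weights, treated by spherical harmonics, were used by Cordes
(\cite{Cordes}) and Koshelev (\cite{Kosh}) to obtain H\"older estimates for operators sufficiently close
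to the Laplacian. We assume no such closeness, and $a(S)$ may vary over an arbitrarily large range.
Its role is taken by Lemma \ref{alg}. That lemma shows that, with the power $\frac32$ and the doubled
radial derivative in \eqref{Fintro}, the dissipation inherent in the Fisher information suffices for
every $a$ satisfying \eqref{Ha}.

Section \ref{s2} contains the local theory and two energy estimates. The quasi-energy inequality is
derived in Section \ref{s3}, and in Section \ref{s4} it is turned into bounds for $S$ and $J$.
Section \ref{s5} completes the proofs, and Section \ref{s6} comments on the scope of the result.

\section{Local solutions and elementary estimates}\label{s2}
We abbreviate $\|\cdot\|_q:=\|\cdot\|_{L^q(\Omega)}$ and $Q_T:=\bom\times[0,T]$. Constants
$c_1,c_2,\dots$ are numbered anew in each proof. We shall use two standard inequalities
(\cite{ABDG}, \cite{AS}). Firstly,
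\begin{equation}\label{fried}
  \|\varphi\|_{W^{1,2}(\Omega)}\le C\|\curl\varphi\|_2
  \qquad\mbox{for all $\varphi\in X$ which are $L^2$-orthogonal to $X_0$.}
\end{equation}
Secondly, if $U\in C^1(\bom;\R^3)$ is such that
\begin{equation}\label{bc}
  \nu\cdot U\equiv0\ \mbox{ on }\pO\qquad\mbox{or}\qquad \nu\times U\equiv0\ \mbox{ on }\pO,
\end{equation}
then
\begin{equation}\label{L6}
  \|\nabla U\|_6\le C\big(\|\curl U\|_6+\|\dv U\|_6+\|U\|_6\big).
\end{equation}
By Stokes' theorem, $\nu\times U=0$ on $\pO$ implies $\nu\cdot\curl U=0$ there. In particular,
$\curl H$ satisfies \eqref{bc} under either boundary condition.

Next, put $\mathcal BU:=(\nu\cdot U,\nu\times\curl U)$ in the case \eqref{B1} and
$\mathcal BU:=(\nu\times U,\dv U)$ in the case \eqref{B2}, and consider
\begin{equation}\label{lin}
  U_t=b\Delta U-z\times\curl U+F\ \mbox{ in }Q_T,\qquad \mathcal BU=0\ \mbox{ on }\pO,
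  \qquad U(\cdot,0)=U_0 .
\end{equation}
In a half-space, $\mathcal BU=0$ amounts to Dirichlet conditions for some components and Neumann
conditions for the others. Hence the complementing condition holds, and Solonnikov's theory
(\cite{Sol}, \cite[Chapter VII]{LSU}) gives the following.

Let $T\le T_0$ and $b\ge b_0>0$, and let the norms of $b$ and $z$ in $C^{\gamma,\frac\gamma2}(Q_T)$
be at most $M$. Let $F\in C^{\gamma,\frac\gamma2}(Q_T)$ and $U_0\in C^{2+\gamma}(\bom)$ be compatible,
meaning that $\mathcal BU_0=0$ and that the value of $U_t(\cdot,0)$ prescribed by the equation
satisfies the first of the two boundary conditions. Then \eqref{lin} has a unique solution in
$C^{2+\gamma,1+\frac\gamma2}(Q_T)$, and with $C=C(\Omega,\gamma,T_0,b_0,M)$,
\begin{align}
  \|U\|_{C^{2+\gamma,1+\frac\gamma2}(Q_T)}
   &\le C\big(\|F\|_{C^{\gamma,\frac\gamma2}(Q_T)}+\|U_0\|_{C^{2+\gamma}(\bom)}\big),\label{sch}\\
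  \|U\|_{W^{2,1}_6(Q_T)}&\le C\big(\|F\|_{L^6(Q_T)}+\|U_0\|_{W^{2,6}(\Omega)}\big).\label{mr}
\end{align}
Local solutions are now obtained by a contraction argument.

\begin{lem}\label{loc}
  Assume \eqref{Ha} and \eqref{init}. Then there are $\tm\in(0,\infty]$ and a unique classical solution
  on $[0,\tm)$ such that if $\tm<\infty$, then
  \begin{equation}\label{ext}
    \limsup_{t\nearrow\tm}\Big\{\|H(\cdot,t)\|_{C^{2+\gamma}(\bom)}
    +\|S(\cdot,t)\|_{C^{1+\gamma}(\bom)}\Big\}=\infty .
  \end{equation}
\end{lem}
\begin{proof}
Let $T\le1$, and let $\overline H$ lie in the closed ball of radius $R$ in
$C^{2+\gamma,1+\frac\gamma2}(Q_T)$. Put $b:=a(S_0+\int_0^t|\curl\overline H|^2)$, and let $H$ solve
\eqref{lin} with $z=\nabla b$, $F=0$ and $U_0=H_0$. The equation can be written as
\begin{equation}\label{aug}
  H_t=b\nabla\dv H-\curl(b\curl H),
\end{equation}
so the data are compatible by \eqref{init} and the remark following \eqref{L6}.

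Integration in time has norm at most $2T^{1-\frac\gamma2}$ on $C^{\gamma,\frac\gamma2}(Q_T)$.
Therefore, in this space $(b,\nabla b)$ differs from $(a(S_0),\nabla a(S_0))$ by at most
$c_1(R)T^{1-\frac\gamma2}$. Since $a\in C^3$, it also depends on $\overline H$ with Lipschitz constant
at most $c_2(R)T^{1-\frac\gamma2}$. We apply \eqref{sch} to $H$ and to differences of two such solutions.
This shows that $\overline H\mapsto H$ is a contraction of the ball into itself if first $R$ is chosen
large and then $T$ small, in dependence on $\|H_0\|_{C^{2+\gamma}}+\|S_0\|_{C^{1+\gamma}}$ only.

For the fixed point, put $d:=\dv H$. Let $\varphi\in C^\infty(\bom)$, with $\varphi|_{\pO}=0$ in the case
\eqref{B2}. In both cases
$\io\curl(b\curl H)\cdot\nabla\varphi=\int_{\pO}b(\nu\times\curl H)\cdot\nabla\varphi=0$, so that
testing \eqref{aug} by $\nabla\varphi$ gives
\[
  \frac{d}{dt}\io d\,\varphi=-\io b\nabla d\cdot\nabla\varphi .
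\]
Thus $d$ is a weak solution of $d_t=\dv(b\nabla d)$ with homogeneous Neumann or Dirichlet data and
$d(\cdot,0)=0$. Hence $d\equiv0$, and \eqref{0} holds. Conversely, each classical solution is a fixed
point for large $R$ and small $T$, which yields uniqueness. Since \eqref{init} is reproduced at each
later time, the construction can be repeated, and \eqref{ext} follows.
\end{proof}

From now on $(H,S)$ denotes this solution, and $J:=\curl H$. Constants may depend on $\Omega$, $a$ and
the initial data, but never on $t$. Under both boundary conditions,
\begin{equation}\label{wf}
  \io H_t\cdot\varphi+\io a(S)J\cdot\curl\varphi=0\qquad\mbox{for all }\varphi\in X .
\end{equation}
In particular, $H-H_\infty$ remains orthogonal to $X_0$.

\begin{lem}\label{en1}
  There exist $C>0$ and $\kappa>0$ such that
  \[
    \|H(\cdot,t)-H_\infty\|_2\le Ce^{-2\kappa t}\quad\mbox{and}\quad \io S(\cdot,t)\le C
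    \qquad\mbox{for all }t\in(0,\tm).
  \]
\end{lem}
\begin{proof}
Taking $\varphi=H-H_\infty$ in \eqref{wf} gives
\begin{equation}\label{e1}
  \frac12\frac{d}{dt}\io|H-H_\infty|^2+\io a(S)|J|^2=0 .
\end{equation}
As $a\ge a(0)$, the first claim follows from \eqref{fried}, and the second by integration in time.
\end{proof}

The next estimate is a differential form of the monotonicity property used in \cite{L88}.

\begin{lem}\label{en2}
  There exists $C>0$ such that
  \begin{equation}\label{Ht}
    \int_0^{\tm}\|H_t(\cdot,t)\|_6^2\,dt\le C
  \end{equation}
  and
  \begin{equation}\label{J2}
    \|J(\cdot,t)\|_2+\|H(\cdot,t)-H_\infty\|_6\le Ce^{-\kappa t}\qquad\mbox{for all }t\in(0,\tm).
  \end{equation}
\end{lem}
\begin{proof}
Fix $T<\tm$, and let $\partial^h$ be the forward difference quotient in time. By \eqref{wf},
\[
  \frac12\|\partial^hH(\cdot,T)\|_2^2
  +\int_0^T\!\io\Big\{a(S(\cdot,t+h))|\partial^hJ|^2+\big(\partial^ha(S)\big)J\cdot\partial^hJ\Big\}
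  =\frac12\|\partial^hH(\cdot,0)\|_2^2 .
\]
As $h\searrow0$, we have $\partial^hH\to H_t$ and $\partial^ha(S)\to a'(S)|J|^2$ uniformly in $Q_T$.
By Young's inequality, $\partial^hJ$ is thus bounded in $L^2(Q_T)$. Hence $J_t\in L^2(Q_T)$ and
$\partial^hJ\to J_t$ in $L^2(Q_T)$, and we may pass to the limit. Since
\[
  a'(S)|J|^2J\cdot J_t=\tfrac14\big(a'(S)|J|^4\big)_t-\tfrac14a''(S)|J|^6
\]
and $a'\ge0\ge a''$, we obtain
\[
  \frac12\|H_t(\cdot,T)\|_2^2+a(0)\int_0^T\!\io|J_t|^2
  \le\frac12\|H_t(\cdot,0)\|_2^2+\frac14\io a'(S_0)|\curl H_0|^4 .
\]
Applying \eqref{fried} to $\partial^hH$ and using $W^{1,2}(\Omega)\hookrightarrow L^6(\Omega)$ now yields
\eqref{Ht}. Finally, \eqref{e1} implies $a(0)\|J\|_2^2\le\|H-H_\infty\|_2\|H_t\|_2$, so that \eqref{J2}
follows from Lemma \ref{en1} and \eqref{fried}.
\end{proof}

\section{A weighted quasi-energy inequality}\label{s3}
We write $\nabla U=(\partial_iU_j)_{ij}$ and $y\otimes e=(y_ie_j)_{ij}$, and matrices carry the
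Euclidean norm. For $G\in\R^{3\times3}$, $y\in\R^3$, unit vectors $e,n$ and $m\in\R$ we set
\begin{align*}
  \D(G,y,e,m)&:=\big|\tr G-\tfrac16\,y\cdot e\big|+\big|G-G^T+m(y\otimes e-e\otimes y)\big|,\\
  E_n(G,y,e)&:=2A_ny\cdot Ge-\tfrac12A_ny\cdot y,\qquad\mbox{where } A_n:=\tfrac13(I+n\otimes n).
\end{align*}
For a vector field $U$ and a positive function $\varphi$, we denote by $\D[U,\varphi,m]$ and
$E_n[U,\varphi]$ the values of these expressions at
\begin{equation}\label{Gye}
  G=\nabla U,\qquad y=|U|\frac{\nabla\varphi}{\varphi},\qquad e=\frac{U}{|U|}.
\end{equation}
At zeros of $U$ the choice of $e$ is irrelevant. Explicitly,
\begin{align}
  \D[U,\varphi,m]&=\Big|\dv U-\frac{\nabla\varphi\cdot U}{6\varphi}\Big|
     +\sqrt2\,\Big|\curl U+m\frac{\nabla\varphi\times U}{\varphi}\Big|,\label{Dex}\\
  E_n[U,\varphi]&=\frac{A_n\nabla\varphi\cdot\nabla|U|^2}{\varphi}
     -\frac{|U|^2}{2\varphi^2}A_n\nabla\varphi\cdot\nabla\varphi .\label{Eex}
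\end{align}
Thus $E_n[U,\varphi]$ is the time derivative of $\frac{1}{2\varphi}A_n\nabla\varphi\cdot\nabla\varphi$
whenever $\varphi_t=|U|^2$. The following substitution brings \eqref{0} into this form.

\begin{lem}\label{subst}
  Fix $s_0>0$ such that $s_0a'(0)\le a(0)$, and let
  \[
    s:=S+s_0,\qquad V:=s^{\frac14}J,\qquad \Theta:=\tfrac23s^{\frac32},\qquad
    m:=\frac23\cdot\frac{sa'(S)}{a(S)}-\frac16 .
  \]
  Then $V$ satisfies \eqref{bc}, and with some $C>0$ we have
  \[
    \Theta_t=|V|^2,\qquad -\tfrac16\le m\le\tfrac12\qquad\mbox{and}\qquad
    \D[V,\Theta,m]\le C\Theta^{\frac16}|H_t|\qquad\mbox{in }\Omega\times(0,\tm).
  \]
\end{lem}
\begin{proof}
The boundary condition and the first identity are clear. Concavity gives
$a(S)\ge a(0)+Sa'(S)\ge sa'(S)\ge0$, which proves the bounds for $m$. From \eqref{divcurl} and
$\frac{\nabla s}{s}=\frac23\frac{\nabla\Theta}{\Theta}$ we compute
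\[
  \dv V=\frac{\nabla\Theta\cdot V}{6\Theta}\qquad\mbox{and}\qquad
  \curl V=-m\frac{\nabla\Theta\times V}{\Theta}-\frac{s^{\frac14}}{a(S)}H_t ,
\]
so that the last claim results from \eqref{Dex}.
\end{proof}

The expression $E_n$ has no sign. We shall add to it a quadratic form in $\nabla V$ whose weighted
integral is almost nonnegative. In an orthonormal basis with first vector $n$, write
\begin{equation}\label{block}
  G=\begin{pmatrix}
    g&\eta_2&\eta_3\\
    \xi_2&\frac\tau2+\sigma_1&\sigma_2+\frac\omega2\\[1mm]
    \xi_3&\sigma_2-\frac\omega2&\frac\tau2-\sigma_1
  \end{pmatrix}.
\end{equation}
With $\xi=(\xi_2,\xi_3)$, $\eta=(\eta_2,\eta_3)$ and $\sigma=(\sigma_1,\sigma_2)$, we define
\[
  \mathcal Q_n(G):=4N+P,\qquad N:=g\tau-\eta\cdot\xi,\qquad
  P:=\tfrac32\tau^2+|\xi|^2+\tfrac12\omega^2-2|\sigma|^2 .
\]
These quantities do not depend on the other two basis vectors, and they are continuous in $(n,G)$.
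Whenever a pole $x_0\in\R^3$ and an exponent $\lambda$ are given, we write
\[
  w(x):=|x-x_0|^{-\lambda}\qquad\mbox{and}\qquad n(x):=\frac{x-x_0}{|x-x_0|}.
\]

\begin{lem}\label{sphere}
  Let $\lambda\in[1,3)$ and $x_0\in\R^3$. Then each compactly supported Lipschitz field
  $U:\R^3\to\R^3$ satisfies
  \[
    \int_{\R^3}w\,\mathcal Q_n(\nabla U)\ge-2(\lambda-1)\int_{\R^3}w|\nabla U|^2 .
  \]
\end{lem}
\begin{proof}
We may assume that $x_0=0$ and, by mollification and dominated convergence, that $U$ is smooth.
Let $\Gamma$ be the lower right $2\times2$ block of $G=\nabla U$ in \eqref{block}. We claim that
\begin{equation}\label{sp1}
  \int_{\partial B_r}P\ge0\qquad\mbox{and}\qquad
  \int_{B_r}(N+\det\Gamma)=r\int_{\partial B_r}\det\Gamma\qquad\mbox{for all }r>0 .
\end{equation}
By scaling it suffices to consider $r=1$. On $\mathbb S^2$ write $U=fn+W$ with $W$ tangential. Let
$\nabla'$ be the covariant derivative on $\mathbb S^2$, and $d$ the surface divergence of $W$. Then
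\[
  \xi=\nabla'f-W,\qquad \Gamma=fI+\nabla'W,\qquad \tau=2f+d,\qquad
  |\nabla'W|^2=\tfrac12d^2+\tfrac12\omega^2+2|\sigma|^2 .
\]
Bochner's formula $\is|\nabla'W|^2=\is(d^2+\omega^2-|W|^2)$ therefore says that
\begin{equation}\label{sp2}
  \is\big(2|\sigma|^2-\tfrac12\omega^2\big)=\is\big(\tfrac12d^2-|W|^2\big).
\end{equation}
Together with $\is W\cdot\nabla'f=-\is fd$, this gives
\[
  \is P=\is\big(6f^2+|\nabla'f|^2+8fd+d^2+2|W|^2\big).
\]
Expand $f=\sum f_jY_j$ and $d=\sum d_jY_j$ in real orthonormal spherical harmonics with eigenvalues
$\Lambda_j\in\{0,2,6,12,\dots\}$. The mean of $d$ vanishes, and Bessel's inequality for the
orthonormal fields $\Lambda_j^{-1/2}\nabla'Y_j$ yields $\is|W|^2\ge\sum_{\Lambda_j>0}d_j^2/\Lambda_j$. Hence
\[
  \is P\ge\sum_{\Lambda_j>0}\Big\{(6+\Lambda_j)f_j^2+8f_jd_j+\Big(1+\frac2{\Lambda_j}\Big)d_j^2\Big\}.
\]
Each summand is nonnegative, because
$(6+\Lambda_j)(\Lambda_j+2)-16\Lambda_j=(\Lambda_j-2)(\Lambda_j-6)\ge0$.

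For the second part of \eqref{sp1}, we note that
\[
  2(N+\det\Gamma)=(\tr G)^2-\tr(G^2)=\dv\big(U\dv U-(U\cdot\nabla)U\big).
\]
On $\mathbb S^2$, the field on the right has normal component $f\tau-W\cdot\xi$. Its flux thus equals
$\is(2f^2+2fd+|W|^2)$. By \eqref{sp2}, this is also the integral of
$2\det\Gamma=\frac12\tau^2+\frac12\omega^2-2|\sigma|^2$, and \eqref{sp1} is proved.

We multiply the identity in \eqref{sp1} by $\lambda r^{-\lambda-1}$ and integrate over $r>0$ to find
that $\int wN=(\lambda-1)\int w\det\Gamma$. As $\int wP\ge0$ and $|\det\Gamma|\le\frac12|G|^2$, the
lemma follows.
\end{proof}

The next pointwise inequality is the central step. It holds on the whole interval for $m$ that
Lemma \ref{subst} provides.

\begin{lem}\label{alg}
  There exist $\delta>0$ and $K>0$ such that
  \[
    \mathcal Q_n(G)+E_n(G,y,e)\le-\delta\big(|G|^2+|y|^2\big)+K\,\D^2(G,y,e,m)
  \]
  for all $G\in\R^{3\times3}$, $y\in\R^3$, $e,n\in\mathbb S^2$ and $m\in[-\frac16,\frac12]$.
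\end{lem}
\begin{proof}
Let $\mathcal R$ denote the left-hand side, and first suppose that $\D=0$. We choose the basis in
\eqref{block} so that $e=(k,l,0)$, where $k^2+l^2=1$. Write $m=\frac16+\frac\mu3$ with $|\mu|\le1$, and
put $q:=ly_1-ky_2$. Then $\D=0$ means that
\begin{equation}\label{al0}
  g=\tfrac16(ky_1+ly_2)-\tau,\qquad \eta_2=\xi_2-mq,\qquad \eta_3=\xi_3+mky_3,\qquad \omega=mly_3 .
\end{equation}
By definition,
\begin{align*}
  E_n={}&\tfrac43y_1(kg+l\eta_2)+\tfrac23y_2\big(k\xi_2+l(\tfrac\tau2+\sigma_1)\big)
     +\tfrac23y_3\big(k\xi_3+l(\sigma_2-\tfrac\omega2)\big)\\
     &-\tfrac13y_1^2-\tfrac16y_2^2-\tfrac16y_3^2 .
\end{align*}
Inserting \eqref{al0} here and in $\mathcal Q_n$, we arrive at
\begin{align}
  \mathcal R={}&-\tfrac52\tau^2+\big(ly_2-\tfrac23ky_1\big)\tau
     -3\xi_2^2+\big(2ly_1+\tfrac43\mu q\big)\xi_2-3\xi_3^2-\tfrac43\mu ky_3\xi_3\nonumber\\
   &-2\sigma_1^2+\tfrac23ly_2\sigma_1-2\sigma_2^2+\tfrac23ly_3\sigma_2
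     +\tfrac29ky_1(ky_1+ly_2)-\big(\tfrac29+\tfrac49\mu\big)ly_1q\nonumber\\
   &+\big(\tfrac12m^2-\tfrac13m\big)l^2y_3^2-\tfrac13y_1^2-\tfrac16y_2^2-\tfrac16y_3^2 .\label{al1}
\end{align}
By completing squares, the terms containing $\tau$, $\xi$ or $\sigma$ add up to at most
\[
  \tfrac1{10}\big(ly_2-\tfrac23ky_1\big)^2+\tfrac1{12}\big(2ly_1+\tfrac43\mu q\big)^2
  +\tfrac4{27}\mu^2k^2y_3^2+\tfrac1{18}l^2(y_2^2+y_3^2).
\]
The two multiples of $\mu ly_1q$ cancel, and we are left with
\begin{align*}
  \mathcal R\le{}&\tfrac4{27}\mu^2\big(q^2+k^2y_3^2\big)
    +\big(\tfrac4{15}k^2+\tfrac19l^2-\tfrac13\big)y_1^2+\tfrac{14}{45}kl\,y_1y_2\\
   &+\big(\tfrac7{45}l^2-\tfrac16\big)y_2^2+\Big(\tfrac12\big(m-\tfrac13\big)^2l^2-\tfrac16\Big)y_3^2 .
\end{align*}
Using $\mu^2\le1$, $(m-\frac13)^2\le\frac14$ and $|kl|\le\frac12$, we conclude that
\begin{align*}
  \mathcal R\le{}&\big(\tfrac4{15}k^2+\tfrac7{27}l^2-\tfrac13\big)y_1^2+\tfrac2{135}kl\,y_1y_2\\
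    &+\big(\tfrac4{27}k^2+\tfrac7{45}l^2-\tfrac16\big)y_2^2
     +\big(\tfrac4{27}k^2+\tfrac18l^2-\tfrac16\big)y_3^2\\
  \le{}&-\tfrac1{15}y_1^2+\tfrac1{135}|y_1y_2|-\tfrac1{90}y_2^2-\tfrac1{54}y_3^2
   \ \le\ -\tfrac1{135}|y|^2 .
\end{align*}
If $y=0$, then $\mathcal R=-\frac52\tau^2-3|\xi|^2-2|\sigma|^2$ by \eqref{al1}, and in view of \eqref{al0}
this vanishes only for $G=0$. Thus $\mathcal R<0$ whenever $\D=0$ and $(G,y)\ne(0,0)$.

If the lemma were false, then by homogeneity there would be a sequence $(G_j,y_j,e_j,n_j,m_j)$ with
$|G_j|^2+|y_j|^2=1$ along which $\mathcal R>-\frac1j+j\D^2$. At an accumulation point we would have
$\D=0$ and $\mathcal R\ge0$, which is impossible.
\end{proof}

To apply these results up to $\pO$, we flatten the boundary and reflect. For each
$\eps\in(0,\frac12]$, compactness provides finitely many charts $(D_i,\Psi_i,O_i)$ with the
following properties.
\begin{itemize}
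\item $D_i$ is a closed ball $B^i:=\overline B_{2r_i}(0)$ or the half-ball $B^i\cap\{x_3\ge0\}$, and
  $\Psi_i:D_i\to\bom$ is a smooth diffeomorphism onto its image. The sets
  $\Psi_i(D_i\cap B_{r_i}(0))$ cover $\bom$.
\item $O_i$ is a smooth field of orthogonal matrices on $D_i$, and the Jacobian matrix of $\Psi_i$
  satisfies $|O_i^TD\Psi_i-I|\le\eps$.
\item If $D_i$ is a half-ball, then $\Psi_i$ maps its flat face into $\pO$, and on this face the third
  column of $O_i$ equals $-\nu\circ\Psi_i$.
\end{itemize}
Indeed, near a given point it suffices to arrange that $D\Psi_i(0)=O_i(0)$ and to take $r_i$ small.
We fix $\zeta_i\in C_0^\infty(B_{2r_i}(0);[0,1])$ with $\zeta_i\equiv1$ in $B_{r_i}(0)$.

For a function $\varphi$, and for a field $U\in C^1(\bom;\R^3)$ fulfilling \eqref{bc}, we put
\[
  \wt\varphi:=\varphi\circ\Psi_i\qquad\mbox{and}\qquad\wt U:=O_i^T(U\circ\Psi_i)\qquad\mbox{on }D_i .
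\]
If $D_i$ is a half-ball, we let $R:={\rm diag}(1,1,-1)$ and extend to $B^i$ by
$\wt\varphi(Rx):=\wt\varphi(x)$ and $\wt U(Rx):=\pm R\wt U(x)$. The upper sign is taken if
$\nu\cdot U=0$ on $\pO$, and the lower one if $\nu\times U=0$. Then $\wt U$ is continuous across the
flat face and hence Lipschitz in $B^i$. Note also that $|\wt U|=\wt{|U|}$.

\begin{lem}\label{chart}
  There exist $\lambda\in(1,\frac32)$, a family of charts as above and $C>0$ with the following
  property. Let $U\in C^1(\bom;\R^3)$ satisfy \eqref{bc}, let $\varphi\in C^1(\bom)$ be positive, let
  $m\in C^0(\bom;[-\frac16,\frac12])$, and put $h:=\D[U,\varphi,m]$. Then for all $i$ and all $x_0\in\R^3$,
  \[
    \int_{B^i}w\zeta_i^2E_n[\wt U,\wt\varphi]+\frac\delta2\int_{B^i}w\zeta_i^2|\nabla\wt U|^2
    \le C\int_{B^i}w\big(\wt h^2+|\wt U|^2\big).
  \]
\end{lem}
\begin{proof}
Choose $\lambda\in(1,\frac32)$ with $4(\lambda-1)\le\frac\delta8$, and charts belonging to some
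$\eps\le\frac12$ with $384K\eps^2\le\frac\delta4$. We drop the index $i$.

Let $(G,y,e)$ be given by \eqref{Gye}, evaluated at $\Psi(x)$, and let $(\wt G,\wt y,\wt e)$ be the
corresponding quantities formed from $\wt U$ and $\wt\varphi$ at $x\in D$. Put $L:=O^TD\Psi$,
$G':=O^TGO$ and $y':=O^Ty$. The chain rule gives
\[
  \wt G=L^TG'+Z,\qquad \wt y=L^Ty',\qquad \wt e=O^Te,\qquad\mbox{where }|Z|\le c_1|\wt U| .
\]
Since $|L-I|\le\eps\le\frac12$, it follows that
\begin{equation}\label{ch1}
  |\wt G-G'|\le2\eps|\wt G|+2c_1|\wt U|\qquad\mbox{and}\qquad|\wt y-y'|\le2\eps|\wt y| .
\end{equation}
Now $\D$ is invariant under orthogonal changes of basis, and it is $4$-Lipschitz in $G$ and in $y$.
Therefore
\begin{equation}\label{ch2}
  \D(\wt G,\wt y,\wt e,\wt m)\le\wt h+8\eps\big(|\wt G|+|\wt y|\big)+8c_1|\wt U|\qquad\mbox{in }D .
\end{equation}
The reflection replaces $(\wt G,\wt y,\wt e)$ by $(\pm R\wt GR,R\wt y,\pm R\wt e)$, which does not
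change $\D$. So \eqref{ch2} holds a.e.~in $B$. By Lemma \ref{alg} and the choice of $\eps$,
\begin{equation}\label{ch3}
  \mathcal Q_n(\nabla\wt U)+E_n[\wt U,\wt\varphi]
  \le-\frac{3\delta}4|\nabla\wt U|^2+c_2\big(\wt h^2+|\wt U|^2\big)\qquad\mbox{a.e.~in }B .
\end{equation}
On the other hand, we may apply Lemma \ref{sphere} to $\zeta\wt U$, whose gradient is
$\zeta\nabla\wt U+\nabla\zeta\otimes\wt U$. The coefficients of $\mathcal Q_n$ are bounded uniformly in $n$,
so Young's inequality yields
\[
  \int_Bw\zeta^2\mathcal Q_n(\nabla\wt U)
  \ge-\Big(4(\lambda-1)+\frac\delta8\Big)\int_Bw\zeta^2|\nabla\wt U|^2-c_3\int_Bw|\wt U|^2 .
\]
It remains to multiply \eqref{ch3} by $w\zeta^2$ and integrate.
\end{proof}

We keep $\lambda$ and the charts fixed, and for scalar, vector or matrix-valued $\varphi$ we define
\[
  \M(\varphi):=\sup_{x_0\in\R^3}\io|x-x_0|^{-\lambda}|\varphi(x)|^2\,dx .
\]
This quantity has the following elementary properties.

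\begin{lem}\label{mor}
  There exists $C>0$ such that all $\varphi\in C^0(\bom)$ satisfy
  \begin{equation}\label{M1}
    \M(\varphi)\le C\|\varphi\|_4^2
  \end{equation}
  and
  \begin{equation}\label{M2}
    \frac1C\M(\varphi)\le\sup_{i,x_0}\int_{B^i}w\zeta_i^2\wt\varphi^2
    \le\sup_{i,x_0}\int_{B^i}w\wt\varphi^2\le C\M(\varphi),
  \end{equation}
  and such that all $\varphi\in C^1(\bom)$ satisfy
  \begin{equation}\label{M3}
    \|\varphi\|^2_{C^{\frac{\lambda-1}2}(\bom)}\le C\M(\nabla\varphi)+C\|\varphi\|_1^2 .
  \end{equation}
\end{lem}
\begin{proof}
As $\lambda<\frac32$, the weights are bounded in $L^2(\Omega)$, which gives \eqref{M1}.

If $D$ is compact and $x_1$ is a point of $D$ nearest to $x_0$, then $|x-x_1|\le2|x-x_0|$ for $x\in D$.
Hence, for integrals over $D$, restricting the supremum to poles in $D$ changes it by a factor of at
most $2^\lambda$. The restricted supremum is preserved up to constants by bi-Lipschitz maps. Applying
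this to each $\Psi_i$ and to $R$ proves \eqref{M2}.

Finally, $\int_{\Omega\cap B_r(x_0)}|\nabla\varphi|^2\le r^\lambda\M(\nabla\varphi)$ for all balls, so that
\eqref{M3} is Morrey's Dirichlet growth theorem (\cite[Section 3.5]{Morrey}), extended to the
boundary by reflection.
\end{proof}

We are now ready for the main result of this section.

\begin{lem}\label{qe}
  There exists $C>0$ such that for all $i$ and all $x_0\in\R^3$, the function
  \[
    \F(t):=\frac12\int_{B^i}w\zeta_i^2\,\frac{A_n\nabla\wt\Theta\cdot\nabla\wt\Theta}{\wt\Theta},
    \qquad t\in[0,\tm),
  \]
  satisfies
  \begin{equation}\label{qe1}
    \F'(t)+\frac\delta2\int_{B^i}w\zeta_i^2|\nabla\wt V|^2
    \le C\frac{d}{dt}\int_{B^i}w\wt\Theta+C\|\Theta\|_\infty^{\frac13}\|H_t\|_6^2
    \qquad\mbox{for all }t\in(0,\tm).
  \end{equation}
\end{lem}
\begin{proof}
We have $\wt\Theta_t=|\wt V|^2$. On compact time intervals, $\wt\Theta$, $1/\wt\Theta$, $\wt V$ and their
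gradients are bounded, and $w$ is integrable. So we may differentiate under the integral, and
\eqref{Eex} gives $\F'=\int_{B^i}w\zeta_i^2E_n[\wt V,\wt\Theta]$. We apply Lemma \ref{chart} to
$(U,\varphi)=(V,\Theta)$, with $m$ from Lemma \ref{subst}. By that lemma, \eqref{M2} and \eqref{M1},
\[
  \int_{B^i}w\wt h^2\le c_1\|\Theta\|_\infty^{\frac13}\M(H_t)\le c_2\|\Theta\|_\infty^{\frac13}\|H_t\|_6^2 ,
\]
while $\int_{B^i}w|\wt V|^2=\frac{d}{dt}\int_{B^i}w\wt\Theta$.
\end{proof}

\section{$L^\infty$ bounds for $S$ and $J$}\label{s4}
The functionals $\F$ control $\|\Theta\|_\infty$, whereas the time integral of the right-hand side of
\eqref{qe1} is sublinear in this norm. The estimate therefore closes without any smallness condition.

\begin{lem}\label{Sinf}
  There exists $C>0$ such that
  \[
    \|S(\cdot,t)\|_\infty+\M(\nabla S(\cdot,t))\le C\qquad\mbox{for all }t\in(0,\tm).
  \]
\end{lem}
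\begin{proof}
The function $Y(t):=1+\|\Theta(\cdot,t)\|_\infty$ is nondecreasing. By Lemma \ref{en1},
$\io\Theta^{2/3}\le c_1$. Thus \eqref{M2} and \eqref{M1} show that
\[
  \int_{B^i}w\wt\Theta(\cdot,t)\le c_2\|\Theta(\cdot,t)\|_2\le c_2c_1^{\frac12}Y^{\frac23}(t).
\]
Since $S_0\in C^1(\bom)$, the numbers $\F(0)$ are bounded uniformly in $i$ and $x_0$. Integrating
\eqref{qe1} and using \eqref{Ht}, we thus find that $\F(t)\le c_3Y^{2/3}(t)$ for all $i$, $x_0$ and $t$.
As $A_n\ge\frac13I$ and $\wt{|\nabla\Theta|}\le2|\nabla\wt\Theta|$, \eqref{M2} turns this into
\begin{equation}\label{S1}
  \M\big(\nabla\sqrt{\Theta(\cdot,t)}\big)\le c_4Y^{\frac23}(t).
\end{equation}
Now $\sqrt\Theta$ is bounded in $L^1(\Omega)$, so \eqref{M3} yields $Y(t)\le c_5Y^{2/3}(t)$. Hence
$Y\le c_5^3$, and $S$ is bounded. The bound for $\M(\nabla S)$ then follows from \eqref{S1}.
\end{proof}

A second application of Lemma \ref{chart}, now at a fixed time, controls the current.

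\begin{lem}\label{Jinf}
  We have $\int_0^{\tm}\|J(\cdot,t)\|_\infty^2\,dt<\infty$.
\end{lem}
\begin{proof}
By \eqref{divcurl} and \eqref{Ha},
\begin{equation}\label{cJ}
  |\curl J|\le c_1\big(|\nabla S|\,|J|+|H_t|\big).
\end{equation}
We use Lemma \ref{chart} with $U=J$, $\varphi\equiv1$ and $m\equiv0$, so that $E_n=0$ and
$h=\sqrt2|\curl J|$. In view of \eqref{ch1} and \eqref{M2}, this gives
$\M(\nabla J)\le c_2\M(\curl J)+c_2\M(J)$. Hence by \eqref{cJ}, Lemma \ref{Sinf}, \eqref{M1} and \eqref{M3},
\[
  \|J\|_{C^{\frac{\lambda-1}2}(\bom)}\le c_3\|J\|_\infty+c_3\|H_t\|_6 .
\]
Ehrling's lemma provides $c_4>0$ such that
$c_3\|J\|_\infty\le\frac12\|J\|_{C^{(\lambda-1)/2}(\bom)}+c_4\|J\|_2$. Therefore
$\|J\|_\infty\le2c_4\|J\|_2+2c_3\|H_t\|_6$, and the claim results from Lemma \ref{en2}.
\end{proof}

This integrability is what a Gronwall argument for $\nabla S$ requires.

\begin{lem}\label{W16}
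  There exists $C>0$ such that for all $t\in(0,\tm)$,
  \[
    \|S(\cdot,t)\|_{W^{1,6}(\Omega)}\le C\qquad\mbox{and}\qquad\|S\|_{C^{\gamma,\frac\gamma2}(Q_t)}\le C .
  \]
\end{lem}
\begin{proof}
Since $\nabla S_t=2(\nabla J)J$, \eqref{L6} and \eqref{cJ} imply that
\[
  \|\nabla S_t\|_6\le2\|J\|_\infty\|\nabla J\|_6
  \le c_1\|J\|_\infty^2\big(\|\nabla S\|_6+1\big)+c_1\|H_t\|_6^2 .
\]
The first bound thus follows from Gronwall's lemma, Lemmas \ref{Sinf} and \ref{Jinf}, and \eqref{Ht}.
It entails a bound for $S(\cdot,t)$ in $C^{1/2}(\bom)$. Moreover,
$\|S(\cdot,t)-S(\cdot,t')\|_1\le c_2|t-t'|$ by \eqref{J2}. The Gagliardo--Nirenberg inequality
$\|\varphi\|_\infty\le c_3\|\varphi\|_{W^{1,6}(\Omega)}^{6/7}\|\varphi\|_1^{1/7}$ hence shows that
$\|S(\cdot,t)-S(\cdot,t')\|_\infty\le c_4|t-t'|^{1/7}$. As $S$ is bounded and $\gamma<\frac16$, the
second bound follows.
\end{proof}

\section{Continuation and stabilization. Proof of Theorem \ref{main}}\label{s5}
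The coefficient $b:=a(S)$ in the equation
\begin{equation}\label{nd}
  H_t=b\Delta H-\nabla b\times J
\end{equation}
is now known to be uniformly H\"older continuous. We can therefore use \eqref{sch} and \eqref{mr} with
$z=0$, treating the last term as a source.

\begin{lem}\label{C1}
  Let $t_*:=\min\{1,\frac13\tm\}$. Then there exists $C>0$ such that
  \[
    \|H-H_\infty\|_{C^{1+\gamma,\frac{1+\gamma}2}(\bom\times[t_0+t_*,t_0+2t_*])}\le Ce^{-\kappa t_0}
    \qquad\mbox{whenever }0\le t_0<\tm-2t_* .
  \]
\end{lem}
\begin{proof}
Fix $\chi\in C^\infty(\R;[0,1])$ which vanishes near $(-\infty,0]$ and equals $1$ on $[t_*,\infty)$.
We have $\Delta H_\infty=0$ and $\mathcal BH_\infty=0$. So on $\bom\times[t_0,t_0+2t_*]$, the field
$U:=\chi(t-t_0)(H-H_\infty)$ solves \eqref{lin} with $z=0$, zero initial data and
\[
  F=\chi'(t-t_0)(H-H_\infty)-\nabla b\times\curl U .
\]
By \eqref{J2}, Lemma \ref{W16} and Ehrling's lemma, for each $\theta>0$ we have
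\[
  \|F\|_6\le c_1e^{-\kappa t_0}+c_1\|\nabla U\|_\infty
  \le\theta\|U\|_{W^{2,6}(\Omega)}+c_2(\theta)e^{-\kappa t_0}.
\]
For small $\theta$, \eqref{mr} hence gives $\|U\|_{W^{2,1}_6}\le c_3e^{-\kappa t_0}$, with $c_3$ independent of
$t_0$. Since $\gamma<1-\frac56$, the space $W^{2,1}_6$ embeds into $C^{1+\gamma,\frac{1+\gamma}2}$
(\cite[Lemma II.3.3]{LSU}).
\end{proof}

The remaining estimate is linear in the highest norm.

\begin{lem}\label{glob}
  We have $\tm=\infty$.
\end{lem}
\begin{proof}
Suppose that $\tm<\infty$, and let $Z(t):=\|H\|_{C^{2+\gamma,1+\frac\gamma2}(Q_t)}$. By Lemmas
\ref{W16} and \ref{C1}, the functions $b$, $a'(S)$ and $J$ are bounded in $C^{\gamma,\frac\gamma2}(Q_t)$,
uniformly for $t<\tm$. Thus \eqref{sch}, applied to \eqref{nd}, yields
\[
  Z(t)\le c_1+c_1\|\nabla S\|_{C^{\gamma,\frac\gamma2}(Q_t)} .
\]
Furthermore, $\|\nabla S_t(\cdot,t)\|_{C^\gamma(\bom)}\le c_2Z(t)$. For $0\le t_1<t_2\le t$ we therefore have
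\[
  \|\nabla S(\cdot,t_2)-\nabla S(\cdot,t_1)\|_{C^\gamma(\bom)}
  \le c_2(t_2-t_1)^{\frac12}\Big(\int_0^tZ^2\Big)^{\frac12},
\]
whence $\|\nabla S\|^2_{C^{\gamma,\frac\gamma2}(Q_t)}\le c_3+c_3\int_0^tZ^2$. It follows that
$Z^2(t)\le c_4+c_4\int_0^tZ^2$. By Gronwall's lemma, $Z$ is bounded on $(0,\tm)$, and then so is
$\|S(\cdot,t)\|_{C^{1+\gamma}(\bom)}$. This contradicts \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Global existence and uniqueness follow from Lemmas \ref{loc} and \ref{glob}, and the bound for $S$
from Lemma \ref{W16}. Lemma \ref{C1} gives the estimate for $H$ in \eqref{decay}. In particular
$\|J(\cdot,t)\|_\infty\le c_1e^{-\kappa t}$, so that the estimate for $S$ holds with
$S_\infty:=S_0+\int_0^\infty|J|^2\,dt$.
\end{proof}

The corollary is obtained by Laptev's monotonicity argument (\cite{L88}), which we include for
completeness.

\begin{proof}[Proof of Corollary \ref{weak}]
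Since $a$ grows at most linearly, $a(\wh S)$ is integrable over $Q_T$. Hence so is $a(\wh S)\wh J$, by
\eqref{w1}. We take $\varphi=H$ in \eqref{w2}, and both $\varphi=\wh H$ and $\varphi=H$ in \eqref{wf}.
Combining the results with \eqref{w1} gives
\begin{equation}\label{ws}
  \frac12\|\wh H(\cdot,t)-H(\cdot,t)\|_2^2
  +\io\int_0^t\big(a(\wh S)\wh J-a(S)J\big)\cdot(\wh J-J)\le0 .
\end{equation}
Fix $x$ such that $\wh J(x,\cdot)\in L^2((0,t))$. For $\theta\in[0,1]$ and $t'\in[0,t]$ put
\[
  j:=\wh J-J,\qquad J^\theta:=J+\theta j,\qquad S^\theta(t'):=S_0+\int_0^{t'}|J^\theta|^2,\qquad
  \psi(t'):=2\int_0^{t'}J^\theta\cdot j .
\]
Then $\partial_\theta S^\theta=\psi$, and an integration by parts together with \eqref{Ha} shows that
\begin{align*}
  \frac{d}{d\theta}\int_0^ta(S^\theta)J^\theta\cdot j
  &=\int_0^ta(S^\theta)|j|^2+\frac14\int_0^ta'(S^\theta)(\psi^2)'\\
  &=\int_0^ta(S^\theta)|j|^2+\frac14a'(S^\theta(t))\psi^2(t)-\frac14\int_0^ta''(S^\theta)|J^\theta|^2\psi^2
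  \ \ge\ 0 .
\end{align*}
So the inner integral in \eqref{ws} is nonnegative for a.e.~$x$, and $\wh H=H$.
\end{proof}

\section{Discussion}\label{s6}
In the original variables of \eqref{phys}, let $\rho(\vartheta)=\vartheta^\alpha$ and
$c(\vartheta)=\vartheta^\beta$, where $\beta\ge0$ and $0\le2\alpha\le1+\beta$. Suppose that the initial
temperature is bounded below by some $\vartheta_*>0$. With $r:=1+\beta-\alpha$ and
$S:=\frac1r(\vartheta^r-\vartheta_*^r)$, we find
\[
  a(S)=(\vartheta_*^r+rS)^{\frac\alpha r},\qquad 0\le\frac\alpha r\le1 .
\]
Hence Theorem \ref{main} applies. The temperature stays bounded and converges to a limit profile, and
the current decays uniformly. This includes $\rho=\sqrt\vartheta$ with constant heat capacity, as well as
the case in which $\rho$ and $c$ are both linear in $\vartheta$.

The structural conditions in \eqref{Ha} entered the proof of the theorem in two ways. They provide
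the signs in Lemma \ref{en2}, and they confine $sa'(S)/a(S)$ to the interval $[0,1]$ needed for
Lemma \ref{alg}. Our argument does not cover decreasing resistivities, nor superlinear laws such as
$a(S)=e^S$, which corresponds to linear resistivity with constant heat capacity. For these laws we do
not decide whether singularities can form in three dimensions.

\begin{thebibliography}{99}
\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, V.~Girault:
  Vector potentials in three-dimensional non-smooth domains.
  Math. Methods Appl. Sci. {\bf 21} (1998), 823--864.
\bibitem{AS} C.~Amrouche, N.~Seloula:
  $L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the
  Stokes equations with pressure boundary conditions.
  Math. Models Methods Appl. Sci. {\bf 23} (2013), 37--92.
\bibitem{Cordes} H.~O.~Cordes:
  \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr
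  als zwei Variablen. Math. Ann. {\bf 131} (1956), 278--312.
\bibitem{CPZ} L.~Corrias, B.~Perthame, H.~Zaag:
  A chemotaxis model motivated by angiogenesis.
  C. R. Math. Acad. Sci. Paris {\bf 336} (2003), 141--146.
\bibitem{DH} C.~M.~Dafermos, L.~Hsiao:
  Adiabatic shearing of incompressible fluids with temperature-dependent viscosity.
  Quart. Appl. Math. {\bf 41} (1983), 45--58.
\bibitem{GDK} D.~G.~Gordeziani, T.~A.~Dzhangveladze, T.~K.~Korshiya:
  Existence and uniqueness of a solution of certain nonlinear parabolic problems.
  Differ. Uravn. {\bf 19} (1983), 1197--1207.
\bibitem{J19} T.~Jangveladze:
  Investigation and numerical solution of nonlinear partial differential and integro-differential
  models based on system of Maxwell equations.
  Mem. Differ. Equ. Math. Phys. {\bf 76} (2019), 1--118.
\bibitem{J25} T.~Jangveladze:
  Some nonlinear partial differential and parabolic type integro-differential models.
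  Reports of QUALITDE {\bf 4} (2025).
\bibitem{JK10} T.~Jangveladze, Z.~Kiguradze:
  Asymptotics for large time of solutions to nonlinear system associated with the penetration of a
  magnetic field into a substance. Appl. Math. {\bf 55} (2010), 471--493.
\bibitem{JKN09} T.~Jangveladze, Z.~Kiguradze, B.~Neta:
  Large time behavior of solutions to a nonlinear integro-differential system.
  J. Math. Anal. Appl. {\bf 351} (2009), 382--391.
\bibitem{JKN} T.~Jangveladze, Z.~Kiguradze, B.~Neta:
  {\em Numerical Solutions of Three Classes of Nonlinear Parabolic Integro-Differential Equations.}
  Elsevier/Academic Press, 2016.
\bibitem{Kosh} A.~Koshelev:
  {\em Regularity Problem for Quasilinear Elliptic and Parabolic Systems.}
  Lecture Notes in Math. 1614, Springer, 1995.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'ceva:
  {\em Linear and Quasi-linear Equations of Parabolic Type.} Amer. Math. Soc., 1968.
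\bibitem{L88} G.~I.~Laptev:
  Quasilinear parabolic equations containing a Volterra operator in the coefficients.
  Mat. Sb. (N.S.) {\bf 136(178)} (1988), 530--545.
\bibitem{L89} G.~I.~Laptev:
  Mathematical features of the problem on the penetration of a magnetic field into a substance for
  quasistationary approximation. Soviet Math. (Iz. VUZ) {\bf 33}:7 (1989), 93--97.
\bibitem{LY} Y.~Lin, H.-M.~Yin:
  Nonlinear parabolic equations with nonlinear functionals.
  J. Math. Anal. Appl. {\bf 168} (1992), 28--41.
\bibitem{Morrey} C.~B.~Morrey:
  {\em Multiple Integrals in the Calculus of Variations.} Springer, 1966.
\bibitem{Sol} V.~A.~Solonnikov:
  On boundary value problems for linear parabolic systems of differential equations of general form.
  Trudy Mat. Inst. Steklov. {\bf 83} (1965), 3--163.
\bibitem{SW} C.~Surulescu, M.~Winkler:
  Does indirectness of signal production reduce the explosion-supporting potential in
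  chemotaxis-haptotaxis systems? Global classical solvability in a class of models for cancer invasion
  (and more). arXiv:1904.11210 (2019).
\end{thebibliography}
\end{document}
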